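\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\def\res{\mathop{\rm res}\limits}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title[Logarithmic deformations for Coxeter groups]{Logarithmic deformations of the Coxeter group solutions of the WDVV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Frobenius manifolds, WDVV equations, Coxeter groups, water-bag reductions}
\subjclass{53D45, 20F55}

\begin{abstract}
Ferguson and Strachan deformed the polynomial solutions of the WDVV equations of types $A_N$ and $B_N$ by adding logarithms to the superpotential. Their prepotentials are pseudo-quasi-homogeneous and at most quadratic in the deformation parameter, and they asked whether such solutions exist for other Coxeter groups. We show that every finite irreducible Coxeter group has deformations of this kind, with any number of extra variables, given by convergent power series in the parameter. The series can be chosen to terminate if and only if the group is of type $A_N$, $B_N$ or $D_N$, or is of type $G_2$ and there is just one extra variable. In these cases it can be chosen to be quadratic.
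\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite irreducible Coxeter group acting on $V=\mathbb{C}^N$, with degrees $h=d_1\geq\ldots\geq d_N=2$. By the work of Saito and Dubrovin \cite{saito,dubrovin1} the orbit space $V/W$ is a Frobenius manifold. Its prepotential $F_W$ is a polynomial in the flat coordinates $t^\alpha$, which are basic invariants of $W$. The unity is $e=\partial_1$, the metric is $\eta_{\alpha\beta}=\partial_1\partial_\alpha\partial_\beta F_W$, and
\[
E_W F_W=\left(2+\frac2h\right)F_W\,,\qquad E_W=\sum_\alpha\frac{d_\alpha}{h}\,t^\alpha\partial_\alpha\,.
\]

For $W=A_N$ this structure comes from a polynomial Landau-Ginzburg superpotential. Following a two-component example of Chang \cite{chang}, Ferguson and Strachan \cite{FS} showed that the water-bag superpotential
\[
p^{N+1}+s_1p^{N-1}+\ldots+s_N+\sum_{a=1}^Mk_a\log(p-b_a)
\]
also yields a solution of the WDVV equations, now in the variables $(t,b)$. This solution is at most quadratic in the $k_a$, and it becomes quasi-homogeneous when the $k_a$ are given a weight. They treated $B_N$ in the same way, and asked \cite[\S5]{FS} whether every $W$ has a pseudo-quasi-homogeneous solution of the form
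\[
F=F_W(t)+kF^{(1)}(t,b)+k^2F^{(2)}(t,b)\,.
\]
We study this question in the following setting, which contains their solutions (take the $k_a$ to be non-zero multiples of $k$ and rescale the $b_a$).

\begin{defn}\label{def}
A logarithmic deformation of $F_W$ with $M\geq1$ extra variables $b_1,\ldots,b_M$ is a function
\[
F=F_W(t)+\sum_{j\geq1}k^jF^{(j)}(t,b)\,,
\]
holomorphic for $(t,b)$ in some open set and $k$ near $0$, such that:
\begin{itemize}
\item[(i)] for $k\neq0$ it solves the WDVV equations, with unity $\partial_1$ and metric $g=\eta+k\sum db_a^2$;
\item[(ii)] $(E+k\partial_k)F=(2+\frac2h)F$ modulo terms of degree at most two in $(t,b)$, where $E=E_W+\frac1h\sum b_a\,\partial/\partial b_a$;
\item[(iii)] the limit of the multiplication at $k=0$ is semi-simple.
\end{itemize}
The deformation terminates if $F$ is a polynomial in $k$.
\end{defn}

The weights in (ii) are those of \cite{FS}; at the end of section \ref{periods} we explain why a Landau-Ginzburg superpotential allows no others. Nothing is assumed about the form of the functions $F^{(j)}$, which may be singular or multi-valued on the orbit space. We prove two results:
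\begin{itemize}
\item logarithmic deformations exist for every $W$ and every $M$ (Theorem \ref{existence});
\item a terminating one exists if and only if $W$ is of type $A_N$, $B_N$ or $D_N$, or $M=1$ and $W$ is of type $G_2$ (Theorem \ref{main}).
\end{itemize}
Thus for $E_6$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$ and $I_2(m)$, $m\neq3,4,6$, there is no quadratic deformation, and allowing higher degree in $k$ does not help. The exceptional case is the following.

\begin{example}\label{G2}
With $W=G_2$ and flat coordinates $t_1,y$, the function
\[
F=\frac12t_1^2y+\frac{6}{35}y^7+k\left(\frac{t_1b^2}{2}+\frac{b^8}{56}-\frac{yb^6}{5}+\frac{3y^2b^4}{4}-y^3b^2+\frac{y^4}{2}\right)+\frac{k^2}{2}\,b^2\log b
\]
is a logarithmic deformation.
\end{example}

The construction of \cite{FS} has close relatives for other reductions of hydrodynamic chains \cite{pavlov} and for Abelian integrals on curves of higher genus \cite{fedorov}. These start from a given superpotential. At first order in $k$ our problem is governed by the open WDVV equations \cite{HS}, which were studied as extensions of Frobenius manifolds by Alcolado \cite{alcolado} and related to superpotentials on Hurwitz spaces by Almeida \cite{almeida}. Basalaev and Buryak \cite{BB} proved that homogeneous polynomial open solutions exist only for $A_N$, $B_N$ and $I_2(m)$, and found a solution with a pole for $D_N$. Their theorem does not decide the present question, since every $W$ has algebraic open solutions. These are obtained by inverting periods, which is Dubrovin's way of constructing superpotentials \cite{dubrovin2}. The obstructions found below come from the term $F^{(2)}$.

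\section{Periods and superpotentials}\label{periods}

Since $A_1$ is covered by \cite{FS}, we assume that $N\geq2$, so $h\geq3$. Put
\[
U=E_W\circ\,,\qquad \mu\,\partial_\alpha=\mu_\alpha\partial_\alpha\,,\qquad\mu_\alpha=\frac12-\frac{d_\alpha-1}{h}\,.
\]
The operator $\mu$ is skew with respect to $\eta$, and $|\mu_\alpha|<\hf$. For generic $t$ the eigenvalues $u_1,\ldots,u_N$ of $U$ are distinct. The orthonormal eigenvectors $\pi_l$ satisfy $\pi_l\circ\pi_j=\delta_{lj}\pi_l/\psi_l$, where $\psi_l=\eta(e,\pi_l)\neq0$.

The curve
\[
\cC_t=\{(\lambda,x)\in\mathbb{C}\times V\;:\;t(x)=t-\lambda e\}
\]
is a Galois covering of the $\lambda$-line with group $W$, branched over the $u_l$. For generic $t$ it is connected. Indeed its monodromy group is normal in $W$, and it contains a reflection from each conjugacy class because the discriminant is monic in $t^1$.

For $v\in V$ the period $p_v=(v,x)$ is a function on $\cC_t$. A prime will always mean $\partial/\partial\lambda$, and $I_v=\nabla p_v$ is the $\eta$-gradient in $t$ at fixed $\lambda$. We normalise the invariant form $(\,,)$ to be the intersection form. Then \cite{dubrovin1,dubrovin2}
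\begin{equation}\label{GM}
\begin{gathered}
\partial_\alpha I_v=-\partial_\alpha\circ I_v'\,,\qquad (U-\lambda)I_v'=(\mu+\hf)I_v\,,\\
p_v'=-\eta(e,I_v)\,,\qquad\eta\big(I_v,(U-\lambda)I_w\big)=(v,w)\,,
\end{gathered}
\end{equation}
and the $I_v$ are all the solutions of the first two equations.

Roots are taken to have unit length. A point of $\cC_t$ over $u_l$ lies on the mirror of a root $r$, and $\zeta=(u_l-\lambda)^{1/2}$ is a local coordinate there. The period $p_r$ is odd in $\zeta$, and $p_w$ is holomorphic in $\lambda$ when $w\perp r$. For a suitable sign of $\zeta$, (\ref{GM}) gives
\begin{equation}\label{mirror}
I_r=\zeta^{-1}\pi_l+O(\zeta)\,.
\end{equation}
We also need the following fact:
\begin{itemize}
\item[($*$)] if $p_w$ is holomorphic in $\lambda$ near a point of $\cC_t$ and $I_w'$ vanishes at that point, then $w=0$.
\end{itemize}
Indeed $I_w$ vanishes there by (\ref{GM}). Since $(U-\lambda)I_v$ is bounded for every $v$, it follows that $(v,w)=0$ for every $v$.

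\begin{lem}\label{first}
Let $F$ be a logarithmic deformation. After adding quadratic terms and making a constant orthogonal change of the $b_a$, one has $F^{(1)}=\sum_aG_a(t,b_a)$. Each function $\lambda_a=\partial^2G_a/\partial b_a^2$ is the inverse of a period:
\[
b_a=p_{v_a}(\lambda_a,t)\,,\qquad v_a\neq0\,.
\]
\end{lem}

\noindent We call the $\lambda_a$ the superpotentials of $F$.

\begin{proof}
A monomial can be removed from the error term in (ii), by adding a multiple of it to $F$, unless its weight is $2+\frac2h$. So we may assume that
\begin{equation}\label{normal}
(E+k\partial_k)F=\left(2+\tfrac2h\right)F+k\,q(t)+k^2\Big(\hf\sum\sigma_{a\bar a}b_ab_{\bar a}+{\rm const}\cdot t^N\Big)\,,
\end{equation}
with $q$ a quadratic form and $\sigma_{a\bar a}$ constant.

At $k=0$ the vectors $\partial/\partial b_a$ span an ideal. A vector $X$ acts on it by the matrix $X(\omega)$, where $\omega=(\partial^2F^{(1)}/\partial b_a\partial b_{\bar a})$, and $E$ acts by $E(\omega)=\omega$. Hence $\omega$ is diagonalisable and commutes with $d\omega$, so near a generic point its eigenspaces are constant. Every $X$ acts on each eigenspace as a scalar, so by (iii) the eigenspaces are lines. They are mutually orthogonal because $\omega$ is symmetric. This proves the first claim, and (iii) also gives $\partial\lambda_a/\partial b_a\neq0$.

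From now on we single out $b=b_M$ and write $\tau=(t,b_1,\ldots,b_{M-1})$. The indices $A,B,C,D$ run over $\tau$, the index $a$ refers to $b_a$ with $a<M$, and subscripts denote derivatives. Put
\[
\Omega=F_b/k\,,\qquad\Lambda=\Omega_b=\lambda_M+k\,\theta+O(k^2)\,.
\]
The WDVV equation with indices $(A,B,b,b)$ is
\[
c_{AB}^C\Lambda_C+\Omega_{AB}\Lambda_b=\Lambda_A\Lambda_B+k\,\Omega_{AC}\,g^{CD}\Omega_{DB}\,,\qquad c_{AB}^C=g^{CD}F_{ABD}\,.
\]
Let $b=P(\lambda,\tau;k)$ be the solution of $\Lambda=\lambda$, and let $\Phi=\lambda P-\Omega(\tau,P)$ be the Legendre transform of $\Omega$. Then $\Phi'=P$, $\Phi_A=-\Omega_A$, and the equation becomes
\begin{equation}\label{legendre}
\Phi_{AB}+c_{AB}^CP_C=-k\,P'\,\Omega_{AC}\,g^{CD}\Omega_{DB}\,,
\end{equation}
with $c$ and $\Omega$ evaluated at $b=P$. Let $E_\tau$ be the $\tau$-part of $E$, let $\sigma=\sigma_{MM}$, and let $\widehat E=E_\tau+(\lambda+\sigma k)\partial_\lambda+k\partial_k$. From (\ref{normal}) and the unity axiom,
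\begin{equation}\label{homog}
\partial_1\Phi=-P\,,\qquad\widehat E\,\Phi_\alpha=(\mu_\alpha+\hf)\Phi_\alpha\,,\qquad\widehat E\,\Phi_a=\Phi_a-k\,\sigma_{aM}\,.
\end{equation}

Write $\Phi=\sum k^j\Phi^{(j)}$, and similarly for $P$ and $\Omega$. Put $p=P^{(0)}$ and $I=\nabla p$. At order $k^0$, equation (\ref{legendre}) reads $\Phi^{(0)}_{\alpha\beta}=-c_{\alpha\beta}^\gamma p_\gamma$. Contracting with $E_W$ and using (\ref{homog}) gives
\begin{equation}\label{zeroth}
\eta\big((U-\lambda)I,\partial_\alpha\big)=-(\mu_\alpha+\hf)\Phi^{(0)}_\alpha=E\big(\Omega^{(0)}_\alpha\big)\,.
\end{equation}
The $\lambda$-derivatives of these two relations are the first two equations of (\ref{GM}). So $p$ differs from a period $p_v$ by a constant, which is zero by homogeneity. The same argument applies to each of the extra variables.
\end{proof}

Suppose that $M=1$ and that in (ii) one gives $b$ the weight $\frac1h+\nu$. The homogeneity of $g$ then gives $k$ the weight $1-2\nu$. The computation above leads to $(U-\lambda)I'=(\mu+\hf-\nu)I$, whose exponents at $u_l$ are $0$ and $\nu-\hf$. At a non-degenerate critical point of the superpotential, $I$ has a singularity with exponent $-\hf$. So if the superpotential has such a point for generic $t$, then $\nu=0$.

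\section{Deformations for an arbitrary Coxeter group}

We first prove the converse of Lemma \ref{first}. The proof adds a derivative in the deformation parameters to Dubrovin's description of semi-simple solutions by the Darboux-Egoroff system \cite[Lecture 3]{dubrovin1}.

\begin{thm}\label{existence}
For every $W$ and all non-zero $v_1,\ldots,v_M\in V$ there is a logarithmic deformation of $F_W$ whose superpotentials are the inverse functions of $p_{v_1},\ldots,p_{v_M}$.
\end{thm}

\begin{proof}
We work with independent parameters $k_a=\varepsilon_a^2$, $1\le a\le M$, and put $k_a=k$ at the end. Let $n=N+M$ and $\cD=\sum k_a\,\partial/\partial k_a$. Let $T$ be the span of the $\partial_\alpha$. Extend $\eta$ to $T\oplus\mathbb{C}^M$ so that the standard basis $f_a$ of $\mathbb{C}^M$ is orthonormal and orthogonal to $T$, and extend $\mu$ by zero.

Consider isometries $\Psi(u;\varepsilon):T\oplus\mathbb{C}^M\to\mathbb{C}^n$, where $u_1,\ldots,u_n$ are distinct. Define a skew matrix $\Theta$, and a symmetric matrix $\Gamma=(\gamma_{ij})$ with zero diagonal, by
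\[
\Theta=(\Psi\mu-\cD\Psi)\Psi^{-1}\,,\qquad\Theta_{ij}=(u_j-u_i)\gamma_{ij}\,.
\]
Let $\Theta_i=[\Gamma,E_{ii}]$, where $E_{ii}$ is a matrix unit, and impose
\begin{equation}\label{flow}
\frac{\partial\Psi}{\partial u_i}=\Theta_i\Psi\,,\qquad i=1,\ldots,n\,.
\end{equation}
These equations imply $\partial\Theta/\partial u_i=[\Theta_i,\Theta]-\cD\Theta_i$. Taking matrix entries, and using $\sum\Theta_i=0$, one obtains
\[
\frac{\partial\gamma_{jl}}{\partial u_i}=\gamma_{ji}\gamma_{il}\quad(i,j,l\text{ distinct})\,,\qquad\sum_i\frac{\partial\gamma_{jl}}{\partial u_i}=0\,.
\]
This Darboux-Egoroff system is the compatibility condition of (\ref{flow}), so the $n$ flows commute. Each flow is of first order in $\varepsilon$. By the Cauchy-Kovalevskaya theorem, (\ref{flow}) has a unique local holomorphic solution with any given holomorphic value at a point $u^0$.

Fix a generic $t_0$. Choose distinct numbers $\lambda_a^0$, different from the $u_l(t_0)$, with $p_{v_a}'(\lambda_a^0)\neq0$. Let $u^0=(u_1(t_0),\ldots,u_N(t_0),\lambda_1^0,\ldots,\lambda_M^0)$ and $J_a=I_{v_a}(\lambda_a^0,t_0)$. Take
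\[
\Psi(u^0;\varepsilon)=(\Psi_0\oplus1)\exp K\,,\qquad Kf_a=\varepsilon_aJ_a\,,\qquad KX=-\sum_a\varepsilon_a\eta(J_a,X)f_a\quad(X\in T)\,,
\]
where $\Psi_0=(\eta(\pi_l,\partial_\alpha))$ at $t_0$. By uniqueness, changing the sign of $\varepsilon_a$ changes the signs of the $(N+a)$-th row and column of $\Psi$. For the same reason, at $\varepsilon=0$ the solution is the direct sum of the matrix $(\eta(\pi_l,\partial_\alpha))$ of $F_W$ and the identity.

Write $\psi_{i\alpha}$ and $\psi_{ia}$ for the components of $\Psi\partial_\alpha$ and $\Psi f_a$. By \cite[Lecture 3]{dubrovin1} the tensors
\[
g=\sum_i\psi_{i1}^2\,du_i^2\,,\qquad c=\sum_i\psi_{i1}^2\,du_i^3
\]
define a solution of the WDVV equations, with flat coordinates given by
\[
\eta_{\alpha\beta}\,dt^\beta=\sum_i\psi_{i1}\psi_{i\alpha}\,du_i\,,\qquad\varepsilon_a\,db_a=\sum_i\psi_{i1}\psi_{ia}\,du_i\,.
\]
In these coordinates $g=\eta+\sum k_a\,db_a^2$. By the sign symmetry, $dt^\alpha$, $db_a$ and $c$ are holomorphic in the $k_a$.

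At $\varepsilon=0$ the $t^\alpha$ are the flat coordinates of $F_W$, and $c$ is the tensor of third derivatives of $F_W$. Also $b_a$ then depends only on $t$ and $u_{N+a}$, and at $u^0$
\begin{equation}\label{base}
\frac{\partial b_a}{\partial u_{N+a}}=p_{v_a}'(\lambda_a^0)\neq0\,,\qquad\nabla b_a=J_a\,.
\end{equation}
So $(t,b)$ are coordinates for all small $k_a$, and the prepotential is holomorphic in the $k_a$. The $\partial/\partial u_i$ remain idempotents in the limit. This proves (i) and (iii).

Since $\sum u_i\Theta_i=\Theta$, we have $(\sum u_i\,\partial/\partial u_i+\cD)\Psi=\Psi\mu$. Hence $dt^\alpha$, $db_a$ and $c$ are homogeneous for this vector field, with weights $d_\alpha/h$, $1/h$ and $2+2/h$. The weights of the coordinates other than $t^1$ are not integers, so their constants of integration, which are functions of the $k_a$, can be chosen to make them homogeneous. A constant in the case of $t^1$ is harmless, because $\partial_1F$ is quadratic. This proves (ii).

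Finally, at $k=0$ the superpotential $\lambda_a$ is the eigenvalue of $E\circ$ on $\partial/\partial b_a$, which is $u_{N+a}$. By Lemma \ref{first}, $b_a$ is a period, and by (\ref{base}) this period is $p_{v_a}$.
\end{proof}

Next we collect the cases in which the series can be made to stop.

\begin{prop}\label{quadratic}
A logarithmic deformation that is at most quadratic in $k$ exists for all $M$ in types $A_N$, $B_N$ and $D_N$, and for $M=1$ in type $G_2$.
\end{prop}

\begin{proof}
Type $A_N$ is the main result of \cite{FS}. For types $B_N$ and $D_N$ take
\[
L(p)=L_0(p)+k\sum_{a=1}^M\log(p^2-b_a^2)\,.
\]
Here $L_0$ is a monic even polynomial of degree $h$, with a term $s^2/p^2$ added in type $D_N$. These $L_0$ are the usual superpotentials for $F_W$ \cite{DVV,zuber}.

By \cite[\S5.2]{FS}, for any rational function with logarithms added, the formulae
\[
g(X,Y)=-\sum\res_{dL=0}\frac{X(L)Y(L)}{L_p}\,dp\,,\qquad c(X,Y,Z)=-\sum\res_{dL=0}\frac{X(L)Y(L)Z(L)}{L_p}\,dp
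\]
define a solution of the WDVV equations. Its flat coordinates are those of the rational part together with the positions of the logarithms. The involution $p\mapsto-p$ is linear in these coordinates and preserves $g$ and $c$. So its fixed subspace, which is our family, carries a solution, with metric $\eta+2k\sum db_a^2$. (This is the argument of \cite{FS} for $B_N$, and its extension to even rational functions is pointed out there.)

To find the degree in $k$, compute $c$ on flat vector fields from the residues at $\infty$, $\pm b_a$ and $0$.
\begin{itemize}
\item At $\infty$ the coefficient of $k^j$ in the integrand is $O(p^{(2-j)h-5})$. So only $j\leq1$ contributes.
\item At $\pm b_a$ there is a residue only if two of $X,Y,Z$ equal $\partial/\partial b_a$. If exactly $X$ and $Y$ do, it is $k\,Z(L)(b_a)$. If all three do, it is $kL_{0,p}(b_a)$ plus a multiple of $k^2$.
\item At $0$, in type $D_N$, one has $1/L_p=-p^3/(2s^2)+O(p^7)$. There is a residue only if two of $X,Y,Z$ equal $\partial/\partial s$, and it is at most linear in $k$.
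\end{itemize}
So $F$ is at most quadratic in $k$. Its superpotentials are multiples of $L_0(b_a)$, which gives (iii), and (ii) follows by scaling $p$. It remains only to rescale $k$.

For $N=2$ and $M=1$ write $F=\hf t_1^2y+\hf kt_1b^2+f(y,b)$. The WDVV equations reduce to
\[
k^2f_{yyy}=f_{bby}^2-f_{bbb}f_{byy}\,.
\]
If $f=f_0(y)+kG(y,b)+k^2H(b)$ this is the pair of equations
\begin{equation}\label{ranktwo}
G_{bby}^2-G_{bbb}G_{byy}=f_{0,yyy}\,,\qquad G_{yyy}+H_{bbb}G_{byy}=0\,.
\end{equation}
In Example \ref{G2} we have $f_{0,yyy}=36y^4$, $H_{bbb}=1/b$ and
\begin{align*}
G_{bbb}&=6b(b^2-y)(b^2-3y)\,,&G_{bby}&=-6(b^4-3yb^2+y^2)\,,\\
G_{byy}&=6b(b^2-2y)\,,&G_{yyy}&=-6(b^2-2y)\,.
\end{align*}
These satisfy (\ref{ranktwo}), and (ii) and (iii) are clear.
\end{proof}

\begin{example}\label{A2}
Even in type $A$ the water-bag solutions are not the only quadratic deformations. For $W=A_2$ the function
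\[
F=\frac12t_1^2y-\frac38y^4+k\left(\frac{t_1b^2}{2}+\frac{(b^2-4y)^{5/2}}{20}\right)+k^2b^2\log b
\]
also satisfies (\ref{ranktwo}). Its superpotential is $t_1+(b^2-y)\sqrt{b^2-4y}$.
\end{example}

\section{Obstructions to termination}

We use the notation of the proof of Lemma \ref{first}, with $v=v_M$, $p=p_v$ and $I=I_v$. The plan is to continue $F$ along the curve $\cC_t$. If $F$ terminates, the function $\theta=F^{(2)}_{bb}$ can blow up only on very special hypersurfaces. Computing the singularities of $\theta$ then gives conditions on the orbit $Wv$.

\subsection{Analytic continuation}

Fix a generic $\tau$, and regard functions of $(\tau,b)$ as functions of $(\tau,\lambda)$ through $b=p(\lambda,t)$. A point of $\cC_t$ is \emph{special} if it lies over one of $u_1,\ldots,u_N,\lambda_1,\ldots,\lambda_{M-1}$, or if $p'$ vanishes there. The special points depend holomorphically on $\tau$, in a neighbourhood which we shrink when necessary.

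A germ is \emph{admissible} if it has the following two properties. It continues analytically along every path in $\cC_t$ that avoids the special points. Near a special point, with local coordinate $\zeta$, each branch is a polynomial in $\log\zeta$ whose coefficients are meromorphic in $\zeta$ and holomorphic in $\tau$. The admissible germs form a ring which contains the periods and $1/p'$, and which is closed under differentiation and under integration in $\lambda$.

\begin{lem}\label{continue}
Every $F^{(j)}$ is admissible.
\end{lem}

\begin{proof}
We show by induction on $j$ that $\Phi^{(j)}$, $\Omega^{(j)}$ and $F^{(j+1)}$ are admissible. For $j=0$ they are obtained from $p$ by integration.

Let $j\geq1$. Take the coefficient of $k^j$ in (\ref{legendre}), contract with $E_\tau$ and use (\ref{homog}). With $Z^{(j)}=\nabla\Phi^{(j)}$ this gives
\begin{align*}
(\lambda_a-\lambda)\,\partial_\lambda\Phi^{(j)}_a&=(j-1)\,\Phi^{(j)}_a+\ldots\,,\\
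(U-\lambda)\,\partial_\lambda Z^{(j)}&=(\mu+j-\hf)\,Z^{(j)}+\ldots\,.
\end{align*}
The omitted terms are admissible by induction, apart from terms in the second line that are linear in the $\partial_\lambda\Phi_a^{(j)}$. Here one uses that $P_a$ and $\Omega_a$ vanish at $k=0$, which compensates for the entries $1/k$ of $g^{-1}$.

The homogeneous equations have the fundamental solutions $(\lambda-\lambda_a)^{1-j}$ and $\partial_\lambda^{j-1}I_w$, $w\in V$. By variation of constants, first the $\Phi_a^{(j)}$ and then $Z^{(j)}$ are admissible. Hence so are $P^{(j)}=-\eta(e,Z^{(j)})$ and its integral $\Phi^{(j)}$. The sum $\Omega^{(j)}+\Phi^{(j)}$ is a polynomial in derivatives of terms of lower order, and $\partial_\lambda F^{(j+1)}=p'\,\Omega^{(j)}$. This completes the induction.
\end{proof}

The next lemma is the only place where termination is used.

\begin{lem}\label{bounded}
Suppose that $F$ terminates and that some branch of $\theta$ is unbounded at a special point. Let $b_*(\tau)$ be the value of $b$ at this point.
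\begin{itemize}
\item[(a)] If $b_*$ depends only on $t$, then $b_*\equiv0$.
\item[(b)] If $b_*$ depends only on $t$ and one variable $b_a$, then $\partial b_*/\partial b_a$ is constant.
\end{itemize}
\end{lem}

\begin{proof}
Put $s=b-b_*(\tau)$ and use $(\tau,s)$ as variables. As $F$ is a polynomial in $k$, its continuation solves the WDVV equations for every numerical value $k\neq0$. By Lemma \ref{continue} it is a polynomial in $\log s$ whose coefficients are Puiseux series in $s$. For all but finitely many $k$ the function $F_{ss}=k\Lambda$ is unbounded. So, as $s\to0$ along a ray,
\[
F_{ss}=\phi(\tau)f(s)+o(f)\,,\qquad f=s^\rho(\log s)^m\,,
\]
with $\phi\not\equiv0$, and either $\rho<0$ or $\rho=0<m$. Then $F_{sss}=\phi f_s+o(f_s)$ and $f=o(f_s)$. The $\tau$-derivatives of $F_{ss}$ are $O(f)$, while $F$, $F_s$ and their $\tau$-derivatives are $o(f)$.

Let $c$ be the tensor of third derivatives of $F$ in the flat coordinates. Let $X_A=\partial_A+(\partial_Ab_*)\partial_b$, so that $ds(X_A)=0$. The chain rule gives
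\begin{align*}
c(\partial_b,\partial_b,\cdot)&=\phi f_s\,ds+o(f_s)\,,\\
c(X_A,X_B,\cdot)&=-\phi f\,(\partial_A\partial_Bb_*)\,ds+o(f)\,,\\
c(\partial_b,X_A,\cdot)&=O(f)\,.
\end{align*}
By the WDVV equations, the $g^{-1}$-product of the first two one-forms equals that of $c(\partial_b,X_A,\cdot)$ and $c(\partial_b,X_B,\cdot)$, which is $o(ff_s)$. Therefore
\[
g^{-1}(ds,ds)\;\partial_A\partial_Bb_*=0\,,\qquad g^{-1}(ds,ds)=\eta(\nabla b_*,\nabla b_*)+\frac1k\Big(1+\sum_{a<M}(\partial_ab_*)^2\Big)\,.
\]
This holds for infinitely many $k$, so either $b_*$ is affine or $1+\sum(\partial_ab_*)^2=0$. Part (b) follows. In case (a), $b_*$ is an affine function of $t$ of weight $1/h$. No $t^\alpha$ has this weight, so $b_*\equiv0$.
\end{proof}

\subsection{Several extra variables}

\begin{prop}\label{several}
If $F$ terminates and $M\geq2$, then $W$ is of type $A_N$, $B_N$ or $D_N$.
\end{prop}

\begin{proof}
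Let $a<M$, and take the coefficient of $k$ in (\ref{legendre}) with $A=a$. The right-hand side does not contribute. Contract with $E_\tau$, and use (\ref{homog}) and the relation (\ref{zeroth}) for the variable $b_a$. The result is
\[
(\lambda-\lambda_a)\,P^{(1)}_a=\eta\big((U-\lambda_a)I_{v_a}(\lambda_a),\,I(\lambda)\big)-\sigma_{aM}\,.
\]
At the different points of $\cC_t$ over $\lambda_a$ the period $p$ runs through the $p_w$, $w\in Wv$. By (\ref{GM}) the right-hand side takes the value $(v_a,w)-\sigma_{aM}$ there. If this value is not zero, then the $b_a$-derivative of $\theta=-P^{(1)}/p'$ has a pole, so the admissible function $\theta$ is unbounded. By Lemma \ref{bounded}(b) the ratio
\[
\partial b_*/\partial b_a=p_w'(\lambda_a)/p_{v_a}'(\lambda_a)
\]
is then constant, and ($*$) shows that $w$ is proportional to $v_a$. Thus
\begin{equation}\label{equal}
(v_a,w)=\sigma_{aM}\quad\text{for all }w\in Wv\text{ not proportional to }v_a\,.
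\end{equation}

By Schur's lemma $\sum_{w\in Wv}(v_a,w)\,\bar w$ is a positive multiple of $v_a$, while $\sum_{w\in Wv}\bar w=0$. So $\sum((v_a,w)-\sigma_{aM})\,\bar w$ is a non-zero multiple of $v_a$. By (\ref{equal}), some $w$ is proportional to $v_a$, and so is $\bar v_a$. Up to a complex factor, $Wv$ is therefore a real orbit in which all non-proportional pairs have the same inner product. It is a regular simplex or consists of orthogonal pairs $\pm w$, and so it has at most $2N$ elements.

The smallest non-zero real orbits of $E_6$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$ and $I_2(m)$ have $27$, $56$, $240$, $24$, $12$, $120$ and $m$ elements. This leaves only the classical types, which include $I_2(3)=A_2$ and $I_2(4)=B_2$.
\end{proof}

\subsection{One extra variable}

Now let $M=1$. We first obtain a formula for $\theta$. Define operators $\cA$ and $\cB$ by their covariant components
\[
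\cA_{\alpha\beta}=E\big(F^{(1)}_{\alpha\beta}\big)\,,\qquad\cB_{\alpha\beta}=p'\,\Omega^{(0)}_{\alpha\beta}\,.
\]
The order $k^0$ of (\ref{legendre}) and the homogeneity of $\Omega^{(0)}$ give
\begin{equation}\label{AB}
\cB=I\otimes I+p'\,I\circ\,,\qquad\cA'_{\alpha\beta}=(\mu_\alpha+\mu_\beta)\cB_{\alpha\beta}\,,
\end{equation}
where $(I\otimes I)X=\eta(I,X)I$. The second relation says that $\cA'=[\cB,\mu]$.

Put $Z=Z^{(1)}$. The coefficient of $k$ in (\ref{legendre}) is
\[
\Phi^{(1)}_{\alpha\beta}+c_{\alpha\beta}^\gamma P^{(1)}_\gamma+F^{(1)}_{\alpha\beta\gamma}I^\gamma=-\cB_\alpha^\gamma\,\Omega^{(0)}_{\gamma\beta}\,,
\]
where $c$ now refers to $F_W$. Contract this with $E_W=E-\frac bh\partial_b$ and use (\ref{zeroth}). The two terms containing $b/h$ cancel, leaving $E_W(Z)+UZ'+\cA I=-\cB(U-\lambda)I$. By (\ref{homog}), $E_W(Z)=-\lambda Z'-\sigma I-(\mu+\hf)Z$. Hence
\[
(U-\lambda)Z'-(\mu+\hf)Z=-R\,,\qquad R=(\cA-\sigma)I+\cB(U-\lambda)I\,.
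\]
Set $K_w=\eta(I_w,(U-\lambda)Z)$. By (\ref{GM}), $Z=\sum K_{w_i}I_{w_i}$ for any orthonormal basis $w_i$ of $V$, and
\begin{equation}\label{theta}
K_w'=-\eta(I_w,R)\,,\qquad\theta=-\frac{P^{(1)}}{p'}=-\sum_iK_{w_i}\,\frac{p_{w_i}'}{p'}\,.
\end{equation}

The first obstruction comes from the mirrors.

\begin{lem}\label{roots}
Suppose that $F$ terminates. In each $W$-orbit of roots, $(v,r)^2$ takes at most one non-zero value on the roots $r$ that are not proportional to $v$.
\end{lem}

\begin{proof}
Put $I_l=\eta(\pi_l,I)$. The operator $I\circ$ is diagonal in the frame $\pi_l$ and $\mu$ is skew. So (\ref{AB}) and (\ref{GM}) give
\[
\eta(\pi_l,\cA'\pi_l)=-2I_l\,\eta(\pi_l,\mu I)=-\big((u_l-\lambda)I_l^2\big)'\,.
\]
Hence the quantity
\[
\kappa_l=\eta(\pi_l,\cA\pi_l)+(u_l-\lambda)I_l^2+(v,v)-\sigma
\]
is constant along $\cC_t$.

Consider a point over $u_l$ on the mirror of $r$, and suppose that $z=(v,r)\neq0$. By (\ref{mirror}),
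\[
I=z\zeta^{-1}\pi_l+O(1)\,,\qquad p'=-z\psi_l\zeta^{-1}+O(1)\,.
\]
The double poles of the two terms of $\cB$ cancel, so $\cA$ is holomorphic in $\zeta$ and $R=O(\zeta^{-1})$. In particular $K_w$ is bounded for $w\perp r$. Next, $\cB(U-\lambda)I=(v,v)I+p'\,I\circ(U-\lambda)I$, and
\begin{align*}
\eta\big(I_r,(\cA-\sigma+(v,v))I\big)&=z(\kappa_l-z^2)\,\zeta^{-2}+O(\zeta^{-1})\,,\\
p'\,\eta\big(I_r,I\circ(U-\lambda)I\big)&=-z^3\zeta^{-2}+O(\zeta^{-1})\,.
\end{align*}
So $K_r=2z(\kappa_l-2z^2)\log\zeta+O(1)$. All the ratios $p_w'/p'$ are bounded, and $p_r'/p'\to1/z$. By (\ref{theta}), $\theta$ is unbounded unless $2z^2=\kappa_l$.

As $t$ varies, the point $x$ sweeps out an open subset of the mirror. So $b_*=(v,x)$ vanishes identically only if $r$ is proportional to $v$. For all other $r$, Lemma \ref{bounded}(a) gives $2(v,r)^2=\kappa_l$. The roots belonging to the points over a fixed $u_l$ fill a $W$-orbit, and each orbit occurs for some $l$.
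\end{proof}

\begin{prop}\label{noncryst}
If $F$ terminates, then $W$ is not $H_3$, $H_4$ or $I_2(m)$ with $m=5$ or $m\geq7$.
\end{prop}

\begin{proof}
Let $\pm r_0,\ldots,\pm r_{m-1}$ be a system of roots of type $I_2(m)$ whose plane is not orthogonal to $v$. Then
\[
(v,r_j)^2=\big(z_+e^{\pi ij/m}+z_-e^{-\pi ij/m}\big)^2
\]
with $z_\pm$ not both zero. This is zero for at most one $j$, and takes any other value at most twice. At most one $r_j$ is proportional to $v$. By Lemma \ref{roots}, $m\leq4$ if the $r_j$ lie in a single $W$-orbit, and $m\leq6$ in any case. This excludes the dihedral groups listed. In $H_3$ and $H_4$ the planes of type $I_2(5)$ span $V$, so one of them is not orthogonal to $v$, and these groups are excluded too.
\end{proof}

For the rest of this subsection $W$ is $E_6$, $E_7$, $E_8$ or $F_4$, and $F$ is assumed to terminate. An orbit of roots spans $V$, so Lemma \ref{roots} shows that $v$ is a complex multiple of a vector in the root lattice. After rescaling $b$ and $k$ we may assume that $v$ is real.

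The second obstruction comes from $\lambda=\infty$. Choose a branch of $x$ there. Since $|\mu_\alpha-\mu_\beta|<1$, the equations (\ref{GM}) give
\begin{equation}\label{infinity}
I_w=\Big(1+\sum_{n\geq1}Y_n(t)\lambda^{-n}\Big)\lambda^{-\mu-1/2}\,\xi(w)\,,\qquad\eta(\xi(w),\xi(w))=-(w,w)\,.
\end{equation}
Here the $Y_n$ are polynomials with $Y_n(0)=0$, and $\xi(w)$ is a constant vector that is linear in $w$. A circuit of $\lambda=\infty$ acts by an element $\mathsf{c}\in W$ of order $h$, with eigenvalues $e^{2\pi im/h}$, $m=d_\alpha-1$. For our four groups these eigenvalues are distinct. Write $w=\sum w_m$ for the decomposition into eigenvectors. If $w$ is real and $m=d_\alpha-1$, then
\[
-\xi^\alpha(w)\,\xi_\alpha(w)=|w_m|^2=|w_{h-m}|^2\qquad(\text{no summation}),
\]
and $\xi^\alpha(w)\neq0$ exactly when $w_m\neq0$.

\begin{lem}\label{circle}
For each $m$, the difference $|w_m|^2-|w_1|^2$ has the same value for all $w\in Wv$ with $w_1\neq0$ and $w_m\neq0$.
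\end{lem}

\begin{proof}
If the vectors $w\in Wv$ with $w_1\neq0$ form a single orbit of $\mathsf{c}$, there is nothing to prove. Suppose that they form $n\geq2$ orbits.

\medskip
\noindent\emph{A zero of $p'$.} Let $W_v$ be the stabiliser of $v$, and regard $p$ as a function on the compactification of $\cC_t/W_v$. The points over $\lambda=\infty$ correspond to the orbits of $\mathsf{c}$ in $Wv$. By (\ref{infinity}), $p$ has simple poles at the $n$ points with $w_1\neq0$, and it vanishes at the others. So $p$ has degree $n$. Its total ramification is at least $2n-2$, of which at most $n-1$ lies over $p=0$. Hence it has a critical point with a finite non-zero critical value, necessarily over a finite $\lambda=\lambda_*(t)$. By (\ref{mirror}) this point is not on a mirror with $(v,r)\neq0$. So $p$ is holomorphic in $\lambda$ there and $p'=0$.

By Lemma \ref{bounded}(a), every branch of $\theta$ is bounded at this point. Suppose that two branches differ by $p_{\tilde v}'/p'$ for some $\tilde v\in V$. Then $p_{\tilde v}$ is holomorphic in $\lambda$ at the point, and $p_{\tilde v}'$, like $p'$, vanishes on the hypersurface $\lambda=\lambda_*(t)$. So $I_{\tilde v}'$ and $I_v'$ are both multiples of $\nabla\lambda_*$ there. By ($*$), $\tilde v$ is proportional to $v$.

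\medskip
\noindent\emph{The monodromy at infinity.} By (\ref{AB}) the diagonal entries $\delta_\alpha=\cA^\alpha_\alpha$ are constant along $\cC_t$. The series for $[\cB,\mu]$ at infinity has no term in $\lambda^{-1}$. Indeed, by (\ref{infinity}) the $\lambda^{-1}$ term of $I\otimes I$ is diagonal, and that of $p'I$ is a multiple of $e$. Therefore $\cA=\cA_\infty(t)+\widehat\cA$, where $\widehat\cA$ is the termwise integral of $[\cB,\mu]$ and $\cA_\infty$ has diagonal entries $\delta_\alpha$.

We compute the coefficient of $\lambda^{-1}$ in $\eta(I_w,R)$, writing $\xi=\xi(v)$. The term $(\cA_\infty-\sigma)I$ of $R$ contributes $\sum(\delta_\alpha-\sigma)\,\xi^\alpha\xi_\alpha(w)$. The remaining contribution comes from $\eta(I_w,(\widehat\cA+\cB(U-\lambda))I)$. This series has weight $-1$ and its coefficients are polynomials in $t$, so its $\lambda^{-1}$ coefficient may be evaluated at $t=0$.

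At $t=0$ we have $U=0$, and $\cB_{\alpha\beta}$ is a constant times $\lambda^{\mu_\alpha+\mu_\beta-1}$. So $\widehat\cA$ is the off-diagonal part of $\lambda\cB$. The diagonal entries of $\lambda\cB$ are
\[
\xi^\alpha\xi_\alpha-\xi^1\xi_1=|v_1|^2-|v_m|^2\,,\qquad m=d_\alpha-1\,.
\]
The coefficient is therefore $-(w,\tilde v)$, where
\[
\xi^\alpha(\tilde v)=\big(\delta_\alpha-\sigma+|v_m|^2-|v_1|^2\big)\,\xi^\alpha(v)\,.
\]
By (\ref{theta}), a loop around this point at infinity of $\cC_t$ changes $\theta$ by a non-zero multiple of $p_{\tilde v}'/p'$. Hence $\tilde v$ is proportional to $v$. If $v_1$ and $v_m$ are non-zero, comparing the components $\alpha$ and $1$ gives
\[
|v_m|^2-|v_1|^2=\delta_1-\delta_\alpha\,.
\]
At the other points at infinity the same argument applies with $v$ replaced by any $w\in Wv$, and with the same constants $\delta_\alpha$.
\end{proof}

\begin{prop}\label{exceptional}
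There is no terminating deformation for $E_6$, $E_7$, $E_8$ or $F_4$.
\end{prop}

\begin{proof}
By Proposition \ref{several} we may assume that $M=1$. Take $m=7$ for $E_8$ and $m=5$ for the other three groups, so that $m$ is prime to $h$ and $m\not\equiv\pm1 \pmod h$. The real quadratic form
\[
Q(x)=|x_m|^2-|x_1|^2
\]
is non-zero and has trace zero. The element $\mathsf{c}$ preserves the root lattice, and $v$ is a multiple of a lattice vector. By Galois conjugation, for $w\in Wv$ we have $w_m=0$ if and only if $w_1=0$. By Lemma \ref{circle}, $Q$ takes at most one non-zero value on $Wv$. The average of a trace-free form over an orbit is zero, so $Q$ vanishes on $Wv$.

Now $\sum_{\varphi\in W}Q(\varphi x)^2$ is a non-zero invariant quartic. These four groups have no basic invariants of degree $1$, $3$ or $4$, and only one of degree $2$. So this quartic is a positive multiple of $(x,x)^2$. It cannot vanish at the real vector $v\neq0$, which is a contradiction.
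\end{proof}

Propositions \ref{quadratic}, \ref{several}, \ref{noncryst} and \ref{exceptional} together give the classification.

\begin{thm}\label{main}
Let $W$ be a finite irreducible Coxeter group and let $M\geq1$. The following are equivalent:
\begin{itemize}
\item[(a)] $F_W$ has a logarithmic deformation with $M$ extra variables that is a polynomial in $k$;
\item[(b)] $F_W$ has such a deformation that is at most quadratic in $k$;
\item[(c)] $W$ is of type $A_N$, $B_N$ or $D_N$, or $W$ is of type $G_2$ and $M=1$.
\end{itemize}
\end{thm}

\section{Open problems}

\begin{itemize}

\item Theorem \ref{main} lists the groups, but not all of their terminating deformations. Example \ref{A2} shows that the water-bag solutions do not exhaust these. Which vectors $v$ occur?

\item We have not classified solutions with other weights or with a non-semi-simple limit, and some restriction of this kind is needed. For instance, multiply the two flat coordinates of odd degree in the $E_6$ prepotential by $\sqrt k$. The result is quadratic in $k$ and reduces to the $F_4$ prepotential at $k=0$. However, its extra variables have unequal weights and span a nilpotent ideal in the limit.

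\item Do the non-terminating series of Theorem \ref{existence} have closed forms for suitable initial data? Do they, or the solution in Example \ref{G2}, come from reductions of a dispersionless hierarchy in $2+1$ dimensions?

\end{itemize}

\end{document}
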